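\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\st}{\le_{\mathrm{st}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Sharp Correlation Inequality for All Log-Concave Measures\\
\Large Beyond the Orthant Bound of the Weak Simplex Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A receiver succeeds when its noise vector lies in each of $N$ convex sets.
If only the individual failure probabilities $\eps_1,\dots,\eps_N$ are
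known, how small can the probability of success be? For Gaussian noise,
Royen's correlation theorem answers this for symmetric sets, and Mulgund's
solution of the Weak Simplex Conjecture treats half-spaces. This paper
removes the Gaussian hypothesis, the symmetry and the linearity together.
For every log-concave law, in every dimension, and for arbitrary convex
sets with $\eps_i\le 1/e$, the probability of success is at least
$\prod_i(1-e\eps_i)$. The factor $1-e\eps$ is the best possible at every
value of $\eps$, even for symmetric sets inside a symmetric convex body.
The bound is the conclusion of the Lov\'asz local lemma, with convexity in
place of limited dependence. The best factor for Gaussian noise is also
determined. It is $1-\eps-o(\eps)$, and regular simplices attain it
asymptotically. The Gaussian bound extends the Weak Simplex Conjecture from
linear scores to arbitrary convex scores. The log-concave bound rests on a
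multiplicative form of Markov's inequality and on a convex majorant for the
failure event whose mean is within a factor $e$ of the failure probability.
\end{abstract}

\section{Introduction}

Correct decoding is an intersection of many dependent events, one for each
competitor of the transmitted signal. The union bound estimates this
intersection without any knowledge of the dependence. It becomes empty once
the failure probabilities add up to one. Beyond that point a product bound
is needed, and product bounds require structure.

The Weak Simplex Conjecture turned on such a bound. It goes back to a
remark of Shannon \cite{Rice1950} and states that the regular simplex is the
best equal-energy signal set for the Gaussian channel. Mulgund proved it in
2026 by comparing a Gaussian lower-orthant probability with the product of
its marginals \cite{Mulgund1}. Su, Yang, Xu and I determined the equality
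cases by making that comparison strict \cite{SYXI}. Mulgund then removed a
smoothing step from the comparison \cite{Mulgund2}. Jin, Li, Tan and Wang
proved the corresponding statement on each sphere \cite{JLTW}. All of these
results concern half-spaces under a rotation-invariant law.

A parallel line of work concerns symmetric sets. \v{S}id\'ak and Khatri
proved a Gaussian product bound for slabs \cite{Sidak,Khatri}. For general
symmetric convex sets, Schechtman, Schlumprecht and Zinn obtained a version
in which the sets are dilated \cite{SSZ}. Royen proved the undilated
inequality \cite{Royen}. Nakamura and Tsuji weakened symmetry to the
requirement that each set have Gaussian barycenter zero \cite{NT}.

Each of these proofs uses the Gaussian density or rotation invariance in an
essential way. Noise that has been quantized, filtered or mixed with
impulsive interference need have neither. The standard class that is closed
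under sums and linear filtering is the class of log-concave laws. There the
plain product bound is false. It is natural to ask whether some product
bound survives, with a factor that depends neither on the law, nor on the
dimension, nor on the shapes of the sets.

This paper shows that one does, and finds the best one.
Theorem~\ref{thm:main} states that for every log-concave random vector $Z$
and all convex sets $K_1,\dots,K_N$,
\begin{equation}\label{eq:intro}
\Prob\Bigl\{Z\in\bigcap_{i=1}^N K_i\Bigr\}\ \ge\
\prod_{i=1}^N\bigl(1-e\,\Prob\{Z\notin K_i\}\bigr)_+ .
\end{equation}
No symmetry or centering is assumed, and no set is dilated.
Theorem~\ref{thm:sharp} shows that the factor cannot be increased at any
value of the failure probability, and that symmetry does not help. We know
of no earlier inequality of the form \eqref{eq:intro} for general
log-concave laws, with any constant in place of $e$. For equal failure
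probabilities $\eps$ the right side is $(1-e\eps)^N$. The Lov\'asz local
lemma \cite{EL} gives the same expression when each event depends on at
most $1/(e\eps)-1$ others. Here every event may depend on all the others.

Two further theorems return to the Gaussian channel.
Theorem~\ref{thm:gauss} finds the best factor for arbitrary convex sets
under Gaussian noise, and identifies the regular simplex as an asymptotic
extremizer. Theorem~\ref{thm:wsc} shows that convex scores with the same
tails as linear ones cannot beat the regular simplex. Its linear case is
the Weak Simplex Conjecture. These two theorems are obtained by carrying
Mulgund's tilting method over to convex sets, with the inequality of
Nakamura and Tsuji as input.

The proof of \eqref{eq:intro} uses different ideas, isolated in two lemmas.
Lemma~\ref{lem:markov} says that Markov's inequality multiplies. For
nonnegative convex functions $G_i$ with means below one, the probability
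that all are at most one is at least $\prod_i(1-\E G_i)$. Its tangent-plane
step is in the spirit of Fradelizi's comparison between the maximum of a
log-concave density and its value at the mean \cite{Fradelizi}.
Lemma~\ref{lem:majorant} says that for any polyhedron some convex function
makes Markov's inequality tight up to the factor $e$. The functions used
there come from the convex approximation of chance constraints
\cite{NS,CSST}. The case of a single half-space is an inequality of
Kemperman, see \cite[Ch.~25]{SW} and \cite{Pinelis}. The new point is that
the factor does not grow with the number of facets. It is proved by a
partition into balanced convex cells, which recalls the localization method
\cite{LS}.

Section~II describes the model. Section~III gives the results and an
example. Section~IV lists the facts taken from the literature. Section~V
proves the two lemmas, and Section~VI deduces the results. Section~VII
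records what remains open. The appendix reproduces a short proof of the
Nakamura--Tsuji inequality in the form used here.

\section{Channel Model and Two Translations}

\subsection{The reception problem}

A transmitter selects one of finitely many distinct signals $x_i\in\R^d$,
and the receiver sees
\begin{equation}\label{eq:channel}
Y=x_I+Z .
\end{equation}
The noise $Z$ is independent of $I$ and \emph{log-concave}. This means that
it has a density $e^{-V}$, with $V$ convex and possibly infinite, with
respect to Lebesgue measure on some affine subspace. Gaussian vectors of
any covariance are log-concave. So are vectors of independent Laplace,
logistic or uniform samples, their independent sums and their linear
images.

Many success events are intersections of convex conditions on $Z$.
Nearest-neighbor decoding imposes one half-space for each competing signal.
An error-free frame imposes one decision region for each of its blocks. For
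Borel convex sets $K_1,\dots,K_N\subset\R^d$ we write
\[
\eps_i=\Prob\{Z\notin K_i\},\qquad P=\Prob\{Z\in K_1\cap\dots\cap K_N\}.
\]

\subsection{From intersections to maxima}

If $h_1,\dots,h_N$ are convex scores, the event $\{\max_ih_i(Z)\le t\}$ is
an intersection of convex sets. A product bound therefore compares the
maximum of dependent scores with a maximum of independent variables. We
write $U\st U'$ when $\Prob\{U>t\}\le\Prob\{U'>t\}$ for all $t$.

For $Z\sim N(0,I_d)$ and $N$ equiprobable signals $\lambda v_i$ with
$\|v_i\|=1$, maximum-likelihood decoding is correct with probability
\cite{Balakrishnan}
\begin{equation}\label{eq:pc}
\frac{e^{-\lambda^2/2}}{N}\,\E\exp\Bigl\{\lambda\max_i\ip{v_i}{Z}\Bigr\}.
\end{equation}
Let $\xi^\Delta$ denote the score vector of the regular simplex. It is
centered Gaussian with unit variances and all correlations equal to
$-1/(N-1)$. The Weak Simplex Conjecture says that $\xi^\Delta$ maximizes
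the expectation in \eqref{eq:pc} among linear scores.

\subsection{From probabilities to volumes}

When $Z$ is uniform on a convex body, $\eps_i$ is the fraction of the
volume removed by the $i$th cut and $P$ is the fraction that survives all
cuts. Gr\"unbaum's theorem \cite{Grunbaum} implies that a convex cut with
$\eps_i<1/e$ spares the centroid. Thus any number of such cuts leaves at
least one point. Inequality \eqref{eq:intro} says how much volume they
leave.

\section{Main Results}

\begin{theorem}[Product bound for log-concave laws]\label{thm:main}
Let $Z$ be a log-concave random vector in $\R^d$ and let $K_1,\dots,K_N$ be
Borel convex sets. Then
\[
P\ \ge\ \prod_{i=1}^N(1-e\eps_i)_+ .
\]
Consequently, for convex functions $h_i\colon\R^d\to\R$ one has
$\max_ih_i(Z)\st\max_iT_i$, where the $T_i$ are independent and
$\Prob\{T_i>t\}=\min(1,e\,\Prob\{h_i(Z)>t\})$.
\end{theorem}

\begin{theorem}[Optimality of the factor]\label{thm:sharp}
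Fix $\eps\in(0,1)$. The infimum of $P^{1/N}$ over all $N$ and $d$, all
log-concave $Z$ and all convex sets with $\eps_1=\dots=\eps_N=\eps$ equals
$(1-e\eps)_+$. The infimum stays the same under either of the following
restrictions.
\begin{enumerate}
\item[(a)] Every $K_i$ is a half-space.
\item[(b)] Every $K_i$ is origin-symmetric and $Z$ is uniform on an
origin-symmetric convex body.
\end{enumerate}
\end{theorem}

Let $\phi$ and $\Phi$ be the density and distribution function of $N(0,1)$,
and let $\gamma$ be the standard Gaussian measure in the dimension at hand.
For $t>0$ put
\[
\psi(t)=\min_{a\ge0}\,e^{a^2/2}\,\Phi(t-a).
\]

\begin{theorem}[The optimal Gaussian factor]\label{thm:gauss}
\leavevmode
\begin{enumerate}
\item[(a)] Let $K_1,\dots,K_N\subset\R^d$ be Borel convex sets and let
$x_0\in\R^d$. If $\gamma(K_i-x_0)\ge\Phi(t_i)$ with $t_i>0$ for each $i$,
then
\[
\gamma\Bigl(\bigcap_{i=1}^NK_i\Bigr)\ \ge\
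e^{-\|x_0\|^2/2}\prod_{i=1}^N\psi(t_i).
\]
\item[(b)] For each $t>0$, $\Prob\{\max_{i\le N}\xi^\Delta_i\le t\}^{1/N}
\to\psi(t)$ as $N\to\infty$. Hence $\psi(t)$ is the infimum of
$\gamma(\bigcap_iK_i)^{1/N}$ over all finite families of convex sets of
Gaussian measure $\Phi(t)$.
\end{enumerate}
\end{theorem}

With $\eps=1-\Phi(t)$ one has $\psi(t)=1-\eps-O(\eps^2\log(1/\eps))$ as
$\eps\to0$, by \eqref{eq:psi-asym} below. So the constant $e$ of
Theorem~\ref{thm:main} becomes $1+o(1)$ for Gaussian noise.

\begin{theorem}[Weak simplex inequality for convex scores]\label{thm:wsc}
Let $N\ge2$ and $Z\sim N(0,I_d)$. Let $h_1,\dots,h_N\colon\R^d\to\R$ be
convex, with $\Prob\{h_i(Z)\le t\}\ge\Phi(t)$ for all $i$ and all real $t$.
Then for every $\lambda>0$,
\[
\E e^{\lambda\max_ih_i(Z)}\le\E e^{\lambda\max_i\xi_i^\Delta}.
\]
\end{theorem}

\begin{corollary}[Coding consequences]\label{cor:coding}
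Consider the channel \eqref{eq:channel} with log-concave noise.
\begin{enumerate}
\item[(a)] Let $p_{ij}=\Prob\{\|Z+x_i-x_j\|\le\|Z\|\}$ be the pairwise
error probabilities. Nearest-neighbor decoding recovers message $i$ with
probability at least $\prod_{j\ne i}(1-ep_{ij})_+$.
\item[(b)] Suppose that a fixed transmitted frame consists of $N$ blocks,
each decoded by a rule with convex decision regions, and that block $i$ is
in error with probability $\eps_i$. Whatever the dependence of the noise
across blocks, the frame is error-free with probability at least
$\prod_i(1-e\eps_i)_+$.
\end{enumerate}
\end{corollary}

\begin{corollary}[From convex order to convex sets]\label{cor:cx}
Let $Z$ be log-concave in $\R^d$, and let $W$ be an integrable random
vector with $\E G(W)\le\E G(Z)$ for all convex $G\colon\R^d\to\R$. Then
$\Prob\{W\notin K\}\le e\,\Prob\{Z\notin K\}$ for every closed convex set
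$K$.
\end{corollary}

\subsection{A worked example}

The regular simplex already shows why the bound vanishes at $1/e$. Let $Z$
be uniform on $\{z\in[0,\infty)^N:\sum_iz_i=1\}$ and let
$K_i=\{z_i\le s\}$. For $1/N\le s\le1/(N-1)$ the surviving region is an
inverted copy of the simplex, and
\[
\eps_i=(1-s)^{N-1},\qquad P=(Ns-1)^{N-1}.
\]
At $s=1/N$ we have $P=0$, while $\eps_i\to1/e$. At $s=1/(N-1)$ we have
$P^{1/N}\sim1/N$, while $1-e\eps_i\sim1/(2N)$.

For a numerical comparison take $10^4$ convex conditions, each failing with
probability $10^{-4}$. The union bound gives nothing.
Theorem~\ref{thm:main} gives $P>0.065$ under any log-concave noise.
Theorem~\ref{thm:gauss} gives $P>0.367$ under Gaussian noise. Independent
conditions would give $P\approx0.368$.

\section{Quoted Inputs}

Theorem~\ref{thm:main} needs two classical facts.

\begin{proposition}[Pr\'ekopa \cite{Prekopa}]\label{prop:prekopa}
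If $f(s,z)\ge0$ is log-concave on $\R^N\times\R^d$, then
$s\mapsto\int f(s,z)\,dz$ is log-concave.
\end{proposition}

\begin{proposition}[{Gr\"unbaum's inequality, \cite[Lem.~5.12]{LV}}]
\label{prop:grunbaum}
If $Z$ has a log-concave density on $\R^d$, then every closed half-space
containing $\E Z$ has probability at least $1/e$.
\end{proposition}

A log-concave density is bounded and has moments of all orders. Its support
is convex and contains its mean. Conditioning on a convex set of positive
probability preserves log-concavity.

The remaining inputs are used only for the Gaussian theorems.

\begin{proposition}[Nakamura and Tsuji \cite{NT}]\label{prop:nt}
Let $f_1,\dots,f_N\colon\R^d\to[0,\infty)$ be log-concave, with
$0<\int f_i\,d\gamma<\infty$ and $\int yf_i(y)\,d\gamma(y)=0$. Then
$\int\prod_if_i\,d\gamma\ge\prod_i\int f_i\,d\gamma$.
\end{proposition}

\begin{proposition}[{\cite[Thm.~3.6]{Brown}}]\label{prop:expfam}
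Let $K\subset\R^d$ be convex with nonempty interior, and put
$L(w)=\log\int_Ke^{\ip wy}d\gamma(y)$. Then $\nabla L$ is a diffeomorphism
from $\R^d$ onto $\operatorname{int}K$. In particular the Legendre
transform $L^*$ is smooth on $\operatorname{int}K$, with gradient
$(\nabla L)^{-1}$.
\end{proposition}

The Neyman--Pearson lemma gives, for every Borel set $A$ and $v\in\R^d$,
\begin{equation}\label{eq:shift}
\gamma(A)\ge\Phi(t)\quad\Longrightarrow\quad
\gamma(A-v)\ge\Phi(t-\|v\|).
\end{equation}
As in \cite{Mulgund1,SYXI}, let $r(s)=\phi(s)/\Phi(s)$. The map
$s\mapsto s+r(s)$ increases from $0$ to $\infty$ on $\R$. The function
$a\mapsto e^{a^2/2}\Phi(t-a)=\int_{-\infty}^te^{az}\phi(z)\,dz$ is convex.
For $t=s+r(s)$ its derivative vanishes at $a=r(s)$. Therefore
\begin{equation}\label{eq:psi}
\psi(s+r(s))=e^{r(s)^2/2}\,\Phi(s).
\end{equation}
The tangent line at $a=0$ gives $\psi(t)\ge\Phi(t)-r(s)\phi(t)$. Since
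$r(s)\sim\phi(t)$ as $t\to\infty$,
\begin{equation}\label{eq:psi-asym}
\Phi(t)-(1+o(1))\phi(t)^2\le\psi(t)\le\Phi(t).
\end{equation}

\section{Two Inequalities for Convex Functions}

Throughout this section $Z$ has a log-concave density on $\R^d$. The first
lemma gives a product bound in terms of means of convex functions. The
second converts failure probabilities into such means.

\subsection{A multiplicative Markov inequality}

\begin{lemma}\label{lem:markov}
Let $G_1,\dots,G_N\colon\R^d\to[0,\infty)$ be convex, with
$m_i=\E G_i(Z)<1$. Then
\[
\Prob\{G_i(Z)\le1\text{ for all }i\}\ \ge\ \prod_{i=1}^N(1-m_i).
\]
\end{lemma}

\begin{proof}
An index with $m_i=0$ affects neither side, so assume that all $m_i>0$. For
$s\in\R^N$ let
\[
F(s)=\Prob\{G_i(Z)\le s_i\text{ for all }i\}.
\]
The set $\{(s,z):G_i(z)\le s_i\text{ for all }i\}$ is convex. By
Proposition~\ref{prop:prekopa}, $F$ is log-concave.

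Jensen's inequality gives $G_i(\E Z)\le m_i$. The open set
$\{z:G_i(z)<(1+m_i)/2\text{ for all }i\}$ thus contains a point of the
support of $Z$ and has positive probability. Hence $F>0$ near
$\ones=(1,\dots,1)$, and the concave function $\log F$ has a supergradient
$a$ at $\ones$. That is,
\begin{equation}\label{eq:tangent}
F(s)\le F(\ones)\exp\Bigl\{\sum_ia_i(s_i-1)\Bigr\}\qquad(s\in\R^N).
\end{equation}
All $a_i$ are nonnegative, because $F$ is nondecreasing in each coordinate.

Take any numbers $\lambda_i>a_i$. For $g\ge0$ and $\lambda>0$ we have
$e^{-\lambda g}=\int_0^\infty\lambda e^{-\lambda s}\ones_{\{g\le s\}}\,ds$.
Jensen's inequality, Tonelli's theorem and \eqref{eq:tangent} then give
\[
e^{-\sum_i\lambda_im_i}
\le\E e^{-\sum_i\lambda_iG_i(Z)}
=\int_{[0,\infty)^N}F(s)\prod_i\lambda_ie^{-\lambda_is_i}\,ds
\le F(\ones)\prod_i\frac{\lambda_ie^{-a_i}}{\lambda_i-a_i}.
\]
Rearranging,
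\[
F(\ones)\ge\prod_ie^{a_i-\lambda_im_i}\Bigl(1-\frac{a_i}{\lambda_i}\Bigr).
\]
If $a_i>0$, choose $\lambda_i=a_i/m_i$. This exceeds $a_i$, and the $i$th
factor becomes $1-m_i$. If $a_i=0$, let $\lambda_i\downarrow0$. The $i$th
factor then tends to $1$.
\end{proof}

\subsection{A convex majorant for the failure event}

\begin{lemma}\label{lem:majorant}
Let $u_1,\dots,u_M$ be nonconstant affine functions on $\R^d$ with
$\Prob\{u_j(Z)>0\}>0$, and let $K=\{z:u_j(z)\le0\text{ for all }j\}$. For
every $\delta>0$ there is a convex function $G\colon\R^d\to[0,\infty)$
with
\[
\{G\le1\}=K,\qquad \E G(Z)\le e\,\Prob\{Z\notin K\}+\delta .
\]
\end{lemma}

\begin{proof}
If $M=0$ take $G=0$. Otherwise delete repeated half-spaces, so that no
$u_j$ is a positive multiple of another. For $\lambda\in(0,\infty)^M$ let
\[
G_\lambda=\max\{0,\ 1+\lambda_1u_1,\ \dots,\ 1+\lambda_Mu_M\}.
\]
Each $G_\lambda$ is convex and nonnegative, and $\{G_\lambda\le1\}=K$. We
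choose the slopes by minimizing
\[
J(\lambda)=\E G_\lambda(Z)-\eta\sum_j\log\lambda_j,\qquad\eta=\delta/M .
\]
Put $c=\min_j\E\,u_j(Z)_+>0$. Since $G_\lambda\ge\lambda_j(u_j)_+$ for each
$j$, we have $J(\lambda)\ge\sum_j(c\lambda_j/M-\eta\log\lambda_j)$. Each
summand is bounded below and tends to infinity as $\lambda_j\to0$ or
$\lambda_j\to\infty$. So the continuous function $J$ has a minimizer
$\lambda\in(0,\infty)^M$, which we now fix.

Let $C_j$ be the set on which $1+\lambda_ju_j$ is strictly larger than all
the other entries of the maximum, the entry $0$ included. The cells $C_j$
are open, convex and disjoint. The $M+1$ entries are distinct affine
functions, so ties have probability zero. By dominated convergence the
partial derivative of $\E G_\lambda(Z)$ in $\lambda_j$ is
$\E[u_j(Z)\ones_{C_j}(Z)]$. Minimality therefore gives
\begin{equation}\label{eq:balance}
\lambda_j\,\E\bigl[u_j(Z)\ones_{C_j}(Z)\bigr]=\eta\qquad(1\le j\le M).
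\end{equation}
In particular $C_j$ has positive probability, and the conditional mean of
$Z$ on $C_j$ lies in the half-space $\{u_j\ge0\}$. The conditional law is
log-concave. Since $\{u_j=0\}$ is a null set and $\{u_j>0\}$ misses $K$,
Proposition~\ref{prop:grunbaum} gives
\begin{equation}\label{eq:cell}
\Prob\{Z\in C_j\}\le e\,\Prob\{Z\in C_j\setminus K\}.
\end{equation}
Outside the cells, $G_\lambda=0$ almost everywhere. By \eqref{eq:balance},
\eqref{eq:cell} and disjointness,
\[
\E G_\lambda(Z)=\sum_j\E\bigl[(1+\lambda_ju_j(Z))\ones_{C_j}(Z)\bigr]
=\sum_j\Prob\{Z\in C_j\}+M\eta
\le e\,\Prob\{Z\notin K\}+\delta .\qedhere
\]
\end{proof}

\section{Proofs of the Main Results}

\subsection{Theorem~\ref{thm:main}}

We may assume that every $\eps_i<1/e$, since otherwise the product is zero.
The case of a constant $Z$ is trivial. Intersecting all sets with the
affine hull of the support, we may assume that $Z$ has a density on $\R^d$.
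The boundary of a convex set is then a null set, so we may take the $K_i$
closed.

Suppose first that each $K_i$ is an intersection of finitely many closed
half-spaces. Discard the half-spaces of probability one. This changes each
$K_i$ by a null set. Fix $\delta>0$ with $e\eps_i+\delta<1$ for all $i$.
Lemma~\ref{lem:majorant} provides convex functions $G_i\ge0$ with
$\{G_i\le1\}=K_i$ and $\E G_i(Z)\le e\eps_i+\delta$. By
Lemma~\ref{lem:markov},
\[
P\ge\prod_i(1-e\eps_i-\delta).
\]
Now let $\delta\downarrow0$.

A general closed convex set $K_i$ is a countable intersection of closed
half-spaces. Let $K_i^{(k)}$ be the intersection of the first $k$ of them.
Its failure probability is at most $\eps_i$, so
$\Prob\{Z\in\bigcap_iK_i^{(k)}\}\ge\prod_i(1-e\eps_i)$. These intersections
decrease to $\bigcap_iK_i$ as $k\to\infty$, which proves the product bound.
The statement on maxima is the case $K_i=\{h_i\le t\}$.
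\hfill$\blacksquare$

\begin{remark}
The same limit argument covers countably many closed convex sets in a
separable Banach space, provided that all finite-dimensional continuous
linear images of $Z$ are log-concave. Continuous-time noise is therefore
included.
\end{remark}

\subsection{Theorem~\ref{thm:sharp}}

Theorem~\ref{thm:main} gives the lower bound. For the upper bound let first
$\eps<1/e$. Put $m=e\eps$ and $a=m/(1-m)$, so that $(1+a)m=a$ and
$m/a=1-m$. The function
\[
f(x)=m\exp\{ax-(1+a)x_+\}\qquad(x\in\R)
\]
is a probability density, with $\int x_+f=m$ and $\int_1^\infty f=\eps$.
Write $S(x)=\sum_{i=1}^N(x_i)_+$. Let $\nu_N$ be the probability measure on
$\R^N$ with density proportional to
\begin{equation}\label{eq:extremal}
\exp\Bigl\{a\sum_ix_i\Bigr\}\,\ones_{\{S(x)\le mN\}}.
\end{equation}
It is log-concave, because $S$ is convex, and it is invariant under
permutations of the coordinates.

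\paragraph{The marginals}
Let $\pi_N$ be the product measure with density $\prod_if(x_i)$. Then
\begin{equation}\label{eq:rn}
\frac{d\nu_N}{d\pi_N}
=\frac1{A_N}\,e^{(1+a)(S-mN)}\ones_{\{S\le mN\}}\le\frac1{A_N},
\end{equation}
where the normalizing constant satisfies
\[
1\ge A_N\ge e^{-(1+a)\sqrt N}\,\pi_N\{mN-\sqrt N\le S\le mN\}.
\]
By the central limit theorem the last probability has a positive limit.
Thus $\log(1/A_N)=O(\sqrt N)$, and \eqref{eq:rn} bounds the relative
entropy $D(\nu_N\|\pi_N)$ by the same quantity. Relative entropy with
respect to a product measure is at least the sum of the relative entropies
of the marginals. Each marginal of $\nu_N$ therefore has relative entropy
$O(N^{-1/2})$ with respect to $f$. By Pinsker's inequality it converges to
$f$ in total variation.

\paragraph{Half-spaces}
Dropping the indicator in \eqref{eq:rn} gives, for every real $t$,
\begin{equation}\label{eq:upper}
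\nu_N\{x_i\le t\text{ for all }i\}
\le\frac{e^{-aN}}{A_N}\Bigl(\int_{-\infty}^tme^{ax}\,dx\Bigr)^N
=\frac{\bigl((1-m)e^{a(t-1)}\bigr)^N}{A_N}.
\end{equation}
Choose $t_N$ with $\nu_N\{x_1>t_N\}=\eps$. The tail of $f$ is strictly
decreasing and equals $\eps$ at $1$, so $t_N\to1$. For $Z\sim\nu_N$ and
$K_i=\{x_i\le t_N\}$, inequality \eqref{eq:upper} yields
$\limsup P^{1/N}\le1-m=1-e\eps$. This proves (a).

\paragraph{Symmetric sets}
For $k\ge2$ and $z=(z_1,\dots,z_N)\in(\R^k)^N$ put
$x_i(z)=(k/a)(\|z_i\|-1)$. The set $\{z:S(x(z))\le mN\}$ is an
origin-symmetric convex body. Let $Z$ be uniform on it. In polar
coordinates, $x(Z)$ has density proportional to
\[
\prod_i\Bigl(1+\frac{ax_i}{k}\Bigr)_+^{k-1}\,\ones_{\{S(x)\le mN\}}.
\]
As $k\to\infty$ this converges pointwise to \eqref{eq:extremal}. It is
dominated by the integrable function
$\prod_i\max(e^{ax_i/2},e^{ax_i})\ones_{\{S\le mN\}}$. We can thus choose
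$k=k(N)$ so that the law of $x(Z)$ is within $(1-m)^N$ of $\nu_N$ in total
variation.

Choose $t_N$ with $\Prob\{x_1(Z)>t_N\}=\eps$. Again $t_N\to1$. The sets
$K_i=\{z:\|z_i\|\le1+at_N/k\}$ are convex and origin-symmetric, and each
has failure probability $\eps$. Now $P$ exceeds the right side of
\eqref{eq:upper} at $t=t_N$ by at most $(1-m)^N$. Hence
$\limsup P^{1/N}\le1-e\eps$, which proves (b).

Finally let $\eps\ge1/e$. Take either construction for some $\eps'<1/e$,
and lower $t_N$ until the failure probabilities equal $\eps$. This does not
increase $P$. So the infimum is at most $1-e\eps'$, and we let
$\eps'\uparrow1/e$. \hfill$\blacksquare$

\subsection{Theorem~\ref{thm:gauss}}

\paragraph{The inequality}
Following the half-space argument of \cite{Mulgund1}, we center every set
by an exponential tilt and absorb the sum of the tilts in a translation.

Since $\gamma(K_i-x_0)>1/2$, the point $x_0$ is interior to each $K_i$. Let
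\[
L_i(w)=\log\int_{K_i}e^{\ip wy}d\gamma(y)
=\tfrac12\|w\|^2+\log\gamma(K_i-w),
\]
and put $\Lambda_i(x)=\tfrac12\|x\|^2-L_i^*(x)$. Substituting $w=x+v$ in
the definition of $L_i^*$ gives
\begin{equation}\label{eq:Lambda}
\Lambda_i(x)
=\inf_v\Bigl\{\tfrac12\|v\|^2+\log\gamma(K_i-x-v)\Bigr\}
=\inf_v\,\log\int_{K_i-x}e^{\ip vy}d\gamma(y).
\end{equation}
The function $\Lambda_i$ is upper semicontinuous, and $v=0$ shows that
$\Lambda_i\le0$. If $x\notin\operatorname{int}K_i$, some $v$ satisfies
$\ip vy<0$ for almost all $y\in K_i-x$. Its large multiples show that
$\Lambda_i(x)=-\infty$. By \eqref{eq:shift} and \eqref{eq:Lambda},
$\Lambda_i(x_0)\ge\log\psi(t_i)$.

It follows that
\[
\Psi(x)=\sum_i\Lambda_i(x)-\tfrac12\|x\|^2
\]
attains its maximum at a point $x$ interior to all the $K_i$. By
Proposition~\ref{prop:expfam}, the infimum in \eqref{eq:Lambda} is attained
at $v_i=\nabla L_i^*(x)-x$, and $\nabla\Lambda_i(x)=-v_i$. The equation
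$\nabla\Psi(x)=0$ reads $\sum_iv_i=-x$.

Let $f_i(y)=e^{\ip{v_i}y}\ones_{K_i-x}(y)$. This function is log-concave
and has Gaussian integral $e^{\Lambda_i(x)}$. Minimality of $v_i$ gives
$\int yf_i\,d\gamma=0$. A translation and Proposition~\ref{prop:nt} now
give
\[
\gamma\Bigl(\bigcap_iK_i\Bigr)
=e^{-\|x\|^2/2}\int_{\bigcap_iK_i-x}e^{-\ip xy}d\gamma(y)
=e^{-\|x\|^2/2}\int\prod_if_i\,d\gamma
\ge e^{\Psi(x)}\ge e^{\Psi(x_0)}.
\]
The last quantity is at least $e^{-\|x_0\|^2/2}\prod_i\psi(t_i)$.

\paragraph{The regular simplex}
Put $\alpha=(N-1)/N$, and let $B\sim N(0,1)$ be independent of
$\xi^\Delta$. The variables
\begin{equation}\label{eq:iid}
U_i=\sqrt\alpha\,\xi_i^\Delta+B/\sqrt N
\end{equation}
are independent standard Gaussians, and their sum is $\sqrt NB$. If
$\max_i\xi_i^\Delta\le t$ and $0\le B\le1$, then all $U_i\le t+N^{-1/2}$
and $\sum_iU_i\ge0$. So for every $a\ge0$,
\[
\Prob\{\max_i\xi^\Delta_i\le t\}\,\Prob\{0\le B\le1\}
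\le\E\prod_ie^{aU_i}\ones_{\{U_i\le t+N^{-1/2}\}}
=\bigl(e^{a^2/2}\Phi(t+N^{-1/2}-a)\bigr)^N.
\]
Take $N$th roots, let $N\to\infty$ and minimize over $a$. The upper limit
is at most $\psi(t)$. Part (a) with $x_0=0$ supplies the matching lower
bound. \hfill$\blacksquare$

\subsection{Theorem~\ref{thm:wsc}}

Fix $c\in\R$ and keep $\alpha=(N-1)/N$. In $\R^d\times\R$ define
\[
K_i=\{(z,b):\sqrt\alpha\,h_i(z)+b/\sqrt N\le c\},\qquad
x_0=\bigl(0,-\sqrt N\,r(c)\bigr).
\]
The set $K_i$ is convex, and $K_i-x_0$ is the same set with $c+r(c)$ in
place of $c$. Let $B\sim N(0,1)$ be independent of $Z$. By hypothesis,
$\sqrt\alpha\,h_i(Z)+B/\sqrt N$ is stochastically dominated by a standard
Gaussian. Hence $\gamma(K_i-x_0)\ge\Phi(c+r(c))$, where $c+r(c)>0$.
Theorem~\ref{thm:gauss}(a) and \eqref{eq:psi} give
\[
\Prob\Bigl\{\sqrt\alpha\max_ih_i(Z)+B/\sqrt N\le c\Bigr\}
\ge e^{-Nr(c)^2/2}\,\psi(c+r(c))^N=\Phi(c)^N .
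\]
By \eqref{eq:iid}, the right side is the distribution function of
$\sqrt\alpha\max_i\xi_i^\Delta+B/\sqrt N$. Integrate the increasing
function $u\mapsto e^{\lambda u/\sqrt\alpha}$ against both laws. Cancelling
the common factor contributed by $B$ proves the theorem.
\hfill$\blacksquare$

\subsection{Corollaries~\ref{cor:coding} and~\ref{cor:cx}}

For Corollary~\ref{cor:coding}(a), apply Theorem~\ref{thm:main} to the open
half-spaces $\{z:\|z\|<\|z+x_i-x_j\|\}$ with $j\ne i$. For (b), apply it to
the convex sets of noise vectors for which the individual blocks are
decoded correctly.

For Corollary~\ref{cor:cx}, apply the hypothesis to the distance from the
support of $Z$. It shows that $W$ lies in that support almost surely. We
may thus work in its affine hull, where $Z$ is constant or has a density.
The constant case is trivial. Let $K$ first be a polyhedron. A closed
half-space of probability one for $Z$ also has probability one for $W$, and
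can be discarded. With $G$ from Lemma~\ref{lem:majorant},
\[
\Prob\{W\notin K\}=\Prob\{G(W)>1\}\le\E G(W)\le\E G(Z)
\le e\,\Prob\{Z\notin K\}+\delta .
\]
Let $\delta\downarrow0$. A general closed convex set is a decreasing limit
of polyhedra. \hfill$\blacksquare$

\section{Conclusion}

Product bounds for convex events do not depend on Gaussian structure.
Log-concavity is enough, and the exact price is that each failure
probability is multiplied by $e$. For Gaussian noise the price disappears
to first order, with or without symmetry, and the regular simplex is
asymptotically the least favorable family among all convex sets.

Both factors are optimal as constants valid for every $N$. The exact minimum
for a fixed $N$ is not determined here. In the Gaussian case it is natural
to expect that $N$ convex sets of measure $\Phi(t)$ always intersect in
measure at least $\Prob\{\max_i\xi_i^\Delta\le t\}$. This is known for
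half-spaces \cite{Mulgund2}. For general convex sets the present results
give only its exponential rate and its smoothed form. The rank-constrained
signal design problem raised in \cite{Mulgund1,SYXI} is also not settled by
these bounds, which do not use the dimension.

\appendix[Proof of Proposition~\ref{prop:nt}]

The result is due to Nakamura and Tsuji \cite{NT}. The self-convolution
argument below follows their method, which also underlies
\cite{Mulgund1,SYXI}. Royen's theorem \cite{Royen} states that
$\gamma(A\cap A')\ge\gamma(A)\gamma(A')$ for origin-symmetric convex sets
$A$ and $A'$. By induction and integration over level sets, it gives
$\int\prod_ig_i\,d\gamma\ge\prod_i\int g_i\,d\gamma$ for even log-concave
functions $g_i$.

Normalize $\int f_i\,d\gamma=1$, and define
\[
(Df)(u)=\int f\Bigl(\frac{u+v}{\sqrt2}\Bigr)
f\Bigl(\frac{u-v}{\sqrt2}\Bigr)\,d\gamma(v),\qquad
Q_k=\int\prod_iD^kf_i\,d\gamma .
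\]
By Proposition~\ref{prop:prekopa}, $D$ preserves log-concavity. For fixed
$u$ the integrand defining $Df$ is even and log-concave in $v$. Rotation
invariance of $\gamma\otimes\gamma$ and Royen's theorem in the variable $v$
therefore give $Q_k^2\ge Q_{k+1}$. Hence $Q_0^{2^k}\ge Q_k$.

The measure $(D^kf_i)\,d\gamma$ is the law of $2^{-k/2}$ times a sum of
$2^k$ independent vectors with law $f_i\,d\gamma$. That law has mean zero,
a bounded density and a finite nonsingular covariance matrix. By the local
central limit theorem \cite[Thm.~19.1]{BR}, $D^kf_i$ converges pointwise to
a strictly positive function. Fatou's lemma gives $\liminf_kQ_k>0$. This is
incompatible with $Q_0<1$. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{Rice1950}
S.~O. Rice, ``Communication in the presence of noise---probability of error
for two encoding schemes,'' \emph{Bell Syst. Tech. J.}, vol.~29,
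pp.~60--93, 1950.

\bibitem{Mulgund1}
A.~Mulgund, ``Stochastic domination of Gaussian maxima: A resolution of the
Weak Simplex Conjecture,'' arXiv:2607.14087, 2026.

\bibitem{SYXI}
M.~Su, K.~Yang, H.~Xu, and C.-L. I, ``The equality cases of the Weak
Simplex Conjecture,'' arXiv:2608.19093, 2026.

\bibitem{Mulgund2}
A.~Mulgund, ``Stochastic domination of Gaussian maxima by the regular
simplex,'' arXiv:2609.28452, 2026.

\bibitem{JLTW}
J.~Jin, J.~Li, H.~Tan, and J.~Wang, ``A proof and some consequences of the
spherical cap conjecture,'' arXiv:2612.06442, 2026.

\bibitem{Sidak}
Z.~\v{S}id\'ak, ``Rectangular confidence regions for the means of
multivariate normal distributions,'' \emph{J. Amer. Statist. Assoc.},
vol.~62, pp.~626--633, 1967.

\bibitem{Khatri}
C.~G. Khatri, ``On certain inequalities for normal distributions and their
applications to simultaneous confidence bounds,'' \emph{Ann. Math.
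Statist.}, vol.~38, pp.~1853--1867, 1967.

\bibitem{SSZ}
G.~Schechtman, T.~Schlumprecht, and J.~Zinn, ``On the Gaussian measure of
the intersection,'' \emph{Ann. Probab.}, vol.~26, pp.~346--357, 1998.

\bibitem{Royen}
T.~Royen, ``A simple proof of the Gaussian correlation conjecture extended
to some multivariate gamma distributions,'' \emph{Far East J. Theor.
Stat.}, vol.~48, pp.~139--145, 2014.

\bibitem{NT}
S.~Nakamura and H.~Tsuji, ``The Gaussian correlation inequality for
centered convex sets and the case of equality,'' arXiv:2504.04337, 2025.

\bibitem{EL}
P.~Erd\H{o}s and L.~Lov\'asz, ``Problems and results on 3-chromatic
hypergraphs and some related questions,'' in \emph{Infinite and Finite
Sets}. North-Holland, 1975, pp.~609--627.

\bibitem{Fradelizi}
M.~Fradelizi, ``Sections of convex bodies through their centroid,''
\emph{Arch. Math.}, vol.~69, pp.~515--522, 1997.

\bibitem{NS}
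A.~Nemirovski and A.~Shapiro, ``Convex approximations of chance constrained
programs,'' \emph{SIAM J. Optim.}, vol.~17, pp.~969--996, 2006.

\bibitem{CSST}
W.~Chen, M.~Sim, J.~Sun, and C.-P. Teo, ``From CVaR to uncertainty set:
Implications in joint chance-constrained optimization,'' \emph{Oper. Res.},
vol.~58, pp.~470--485, 2010.

\bibitem{SW}
G.~R. Shorack and J.~A. Wellner, \emph{Empirical Processes with
Applications to Statistics}. Wiley, 1986.

\bibitem{Pinelis}
I.~Pinelis, ``Optimal tail comparison based on comparison of moments,'' in
\emph{High Dimensional Probability}. Birkh\"auser, 1998, pp.~297--314.

\bibitem{LS}
L.~Lov\'asz and M.~Simonovits, ``Random walks in a convex body and an
improved volume algorithm,'' \emph{Random Structures Algorithms}, vol.~4,
pp.~359--412, 1993.

\bibitem{Balakrishnan}
A.~V. Balakrishnan, ``A contribution to the sphere-packing problem of
communication theory,'' \emph{J. Math. Anal. Appl.}, vol.~3, pp.~485--506,
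1961.

\bibitem{Grunbaum}
B.~Gr\"unbaum, ``Partitions of mass-distributions and of convex bodies by
hyperplanes,'' \emph{Pacific J. Math.}, vol.~10, pp.~1257--1261, 1960.

\bibitem{Prekopa}
A.~Pr\'ekopa, ``On logarithmic concave measures and functions,'' \emph{Acta
Sci. Math. (Szeged)}, vol.~34, pp.~335--343, 1973.

\bibitem{LV}
L.~Lov\'asz and S.~Vempala, ``The geometry of logconcave functions and
sampling algorithms,'' \emph{Random Structures Algorithms}, vol.~30,
pp.~307--358, 2007.

\bibitem{Brown}
L.~D. Brown, \emph{Fundamentals of Statistical Exponential Families}.
Institute of Mathematical Statistics, 1986.

\bibitem{BR}
R.~N. Bhattacharya and R.~Ranga Rao, \emph{Normal Approximation and
Asymptotic Expansions}. Wiley, 1976.

\end{thebibliography}

\end{document}
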